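\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\cO}{\mathcal O}
\nc{\cR}{\mathcal R}
\nc{\cD}{\mathcal D}
\nc{\fm}{\mathfrak m}
\nc{\fc}{\mathfrak c}
\nc{\la}{\lambda}
\nc{\La}{\Lambda}
\nc{\al}{\alpha}
\nc{\ve}{\varepsilon}
\nc{\Om}{\Omega}
\nc{\pa}{\partial}
\nc{\T}{\otimes}
\nc{\bra}{\langle}
\nc{\ket}{\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Givental symmetries beyond semisimplicity]
{Givental symmetries of non-semisimple Frobenius manifolds and reduced KP tau-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

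\begin{abstract}
The semisimple Frobenius structures of a given dimension form one orbit of the
twisted loop group, and they are given by multi-component KP tau-functions.
We extend these two facts to nowhere semisimple Frobenius manifolds whose tangent
algebras are generated by one element. We prove that for every Jordan type there is
a dense open orbit. Its base point is built from the curve singularities $p^m=z^2$,
one for each Jordan block. As a consequence, the generic solution of the WDVV equation
of any Jordan type is expressed through tau-functions of a reduced multi-component
KP hierarchy.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The twisted loop group acts on the solutions of the WDVV equation. This action was found
by Givental~\cite{G} in flat coordinates (see also~\cite{B,CKS}) and by van de Leur~\cite{vdL}
in canonical coordinates, where it comes from the multi-component KP hierarchy.
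Feigin, van de Leur and Shadrin~\cite{FLS} proved that the two constructions agree.
The action is useful mainly because it is transitive on semisimple solutions.
Each of them is obtained from a cubic potential by a loop, and so it can be
written down in terms of KP tau-functions.

Givental's action is defined without semisimplicity, but much less is known about its
other orbits. Dubrovin~\cite[Lecture~3]{D} pointed out that non-semisimple solutions
depend on functional parameters. He also wrote an analogue of the Darboux--Egoroff
system for solutions whose multiplication is constant in some coordinates.
David and Hertling~\cite{DH1} proved that such coordinates exist when the multiplication
by an Euler field is a regular operator, that is, has one Jordan block for each eigenvalue.
They proved an initial condition theorem for these manifolds, and Lorenzoni and
Perletti~\cite{LP} studied them explicitly in dimensions up to $4$. Connections over
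two-dimensional bases were classified up to formal gauge equivalence in~\cite{DH2}.
We do not know of an earlier transitivity theorem, or of a solution by tau-functions,
for Jordan blocks of arbitrary size.

In this paper we prove both. We consider Frobenius structures, with or without an
Euler field, whose tangent algebra at every point is
\begin{equation*}
\C[p]/(p^{m_1})\times\dots\times\C[p]/(p^{m_r}).
\end{equation*}
We call the partition $\la=(m_1,\dots,m_r)$ the Jordan type. If one tangent algebra of a
connected holomorphic Frobenius manifold is generated by a single element, then the
manifold is of this kind near a generic point. The semisimple case is $\la=(1,\dots,1)$.

The main result is that the structures of each Jordan type contain a dense open orbit.
One might expect it to be the orbit of the cubic potential. This is false as soon as some
$m_\al\ge 3$. The correct normal form is obtained by deforming the relation $p^m=0$ to
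\[
p^m=z^2,
\]
where $z$ is the loop variable itself. The normalization of this singular curve
explains which hierarchy appears. A block of odd size $m$ contributes one KP component,
reduced as in the $m$-th Gelfand--Dickey hierarchy, and a block of even size contributes
two components. Only about half of the canonical coordinates of a block are KP times.
The solution is an elementary function of the others.

Several tools are borrowed. The description of the group action by factorization of loops
is that of~\cite{B,G,CKS}. The induction in Section~\ref{sec:block} is a version of
the diagonalization lemma of Drinfeld and Sokolov~\cite{DS}. The new point there is
that the metric allows one to carry it out without negative powers of $z$.
The proof of density uses the idea, due to Hertling and Manin~\cite{HM}, of
recovering a Frobenius manifold from its restriction to a generating submanifold.

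\subsection*{The content of the paper}

We first explain the main theorem informally. Let $\La_\al(z)$ be the matrix of multiplication
by $p$ in $\C[[p,z]]/(p^{m_\al}-z^2)$, written in the basis $1,p,\dots,p^{m_\al-1}$.
Let $A(z)$ be a matrix power series with $A(-z)^tA(z)=\Id$. Consider the factorization
\begin{equation}\label{eq:intro}
\exp\Bigl(\frac1z\bigoplus_{\al=1}^r\sum_{k=0}^{m_\al-1}u_\al^k\La_\al(z)^k\Bigr)A(z)
=R(u,z)\,\Theta(u,z),
\end{equation}
where $R$ is a series in $z$ and $\Theta=\Id+O(z^{-1})$. The first three coefficients
of $\Theta$ and a choice of the unit vector give a solution of the WDVV equation
of type $\la$.

To each Jordan block of size at least $3$ we attach a function $\beta_\al$, which is
computed from the derivatives of the potential of order at most $5$. We call a structure
nondegenerate if these functions do not vanish at the origin. We prove that the nondegenerate
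structures are dense among all structures of type $\la$, and that they are exactly
the structures given by~\eqref{eq:intro}. We also express $\Theta$ through KP tau-functions.

Nondegeneracy cannot be omitted: the degenerate orbits have functional moduli already for
$\la=(4)$. We do not classify these orbits, and we do not treat algebras that need several
generators. All results concern genus $0$.

In Section~\ref{sec:action} we recall the action of the twisted loop group and restate it
as gauge equivalence of flat connections.

In Section~\ref{sec:types} we define the functions $\beta_\al$ and the model structures,
and we prove density.

In Section~\ref{sec:block} we find the normal form of one nondegenerate Jordan block.

In Section~\ref{sec:KP} we solve~\eqref{eq:intro} in terms of tau-functions and
compute an example.

In Section~\ref{sec:main} we put the blocks together and prove the main theorem.

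\section{Frobenius structures and the twisted loop group}\label{sec:action}

This section contains known material (see \cite{D,B,G,CKS}) in the form that we need.

\subsection{Structure forms}
Let $V$ be a complex vector space of dimension $n$ with a nondegenerate symmetric
form $\eta$. We write $a^t$ for the adjoint of $a\in\End V$, and we put
$a^*(z)=a(-z)^t$ for an operator depending on $z$. Let
\[
H=V((z)),\qquad H_+=V[[z]],\qquad H_-=z^{-1}V[z^{-1}].
\]
Our variable $z$ is the variable $\zeta$ of~\cite{FLS}.

A \emph{Frobenius structure} is a formal series $F(t)$, $t\in V$, without terms of degree
less than $3$, such that the product defined by
$\eta(\pa_\mu\circ\pa_\nu,\pa_\rho)=\pa_\mu\pa_\nu\pa_\rho F$ is associative and has a
constant unit $e\in V$.

Let $M$ be a smooth formal germ with the ring of functions $\cO=\C[[q]]$ and the maximal
ideal $\fm$. A \emph{connection form} is a $1$-form $\Om=\sum_{k\ge0}\Om^{(k)}z^k$ on $M$
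with values in $(\End V)[[z]]$ such that $\Om^*=\Om$ and
\begin{equation}\label{eq:flat}
z(\pa_i\Om_j-\pa_j\Om_i)=[\Om_i,\Om_j].
\end{equation}
Here $\Om_i$ are the components of $\Om$. We write $\Om_X$ for the value of $\Om$ on a
vector field $X$. By~\eqref{eq:flat} the problem
\begin{equation}\label{eq:Phi}
z\,d\Phi=\Om\Phi,\qquad \Phi(0)=\Id
\end{equation}
has a unique solution in $(\End V)((z))[[q]]$. It satisfies $\Phi^*\Phi=\Id$.

A connection form $C$ that does not depend on $z$ is called a \emph{structure form}.
Thus $C$ is closed, and the operators $C_X$ are symmetric and commute. In this case
we denote the solution of~\eqref{eq:Phi} by $\Theta=\sum_{d\ge0}\Theta_dz^{-d}$.
We have $\Theta_0=\Id$, and the entries of $\Theta_d$ lie in $\fm^d$.
A vector $e\in V$ is \emph{primitive} if $X\mapsto C_X(0)e$ is an isomorphism
$T_0M\to V$.

\begin{lem}\label{lem:F}
Frobenius structures with unit $e$ correspond bijectively to structure forms with
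primitive vector $e$, taken up to changes of coordinates on $M$. If $\theta^{(d)}=\Theta_d^te$,
then the flat coordinates and the potential are
\begin{equation}\label{eq:F}
t=\theta^{(1)},\qquad
F=\frac12\bigl(\eta(\theta^{(1)},\theta^{(2)})-\eta(e,\theta^{(3)})\bigr).
\end{equation}
\end{lem}
\begin{proof}
A Frobenius structure gives the form $C_X=X\circ$. Conversely, let $C$ be given.
Then $dt=Ce$, so $t$ is a coordinate system. We have $d\theta^{(d+1)}=\Theta_d^t\,dt$,
and $\Theta^*\Theta=\Id$ gives $\Theta_1^t=\Theta_1$ and $\Theta_2+\Theta_2^t=\Theta_1^2$.
It follows that $dF=\eta(\theta^{(2)},dt)$. Hence $\Theta_1$ is the Hessian of $F$, and
$C=d\Theta_1$ is the multiplication defined by $F$. It is associative because the $C_X$
commute, and $dt=Ce$ says that $e$ is its unit.
\end{proof}

\subsection{The group action}
Let
\[
G=\{A\in(\End V)[[z]]:\ A^*A=\Id\},\qquad G_+=\{A\in G:\ A(0)=\Id\}.
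\]
We define $G(\cO)$ in the same way, with coefficients in $\cO$. An element
$R\in G(\cO)$ acts on connection forms by the gauge transformation
\begin{equation}\label{eq:gauge}
\Om\mapsto R^{-1}\Om R-zR^{-1}dR.
\end{equation}

Let $\Om$ be a connection form and let $A\in G$. There is a unique factorization
\begin{equation}\label{eq:fact}
\Phi A=R\,\Theta,
\end{equation}
where $R\in(\End V)[[z]][[q]]$, $\Theta\in\Id+z^{-1}(\End V)[z^{-1}][[q]]$, and
$R=A$, $\Theta=\Id$ at $q=0$. Indeed, in each degree in $q$ one has to split a known
Laurent series into its regular and polar parts. We set
\[
\Om^A=z\,d\Theta\cdot\Theta^{-1}.
\]

\begin{prop}\label{prop:orbit}
The forms $\Om^A$, $A\in G$, are exactly the structure forms that are gauge equivalent
to $\Om$. Moreover, $(\Om^A)^B=\Om^{AB}$.
\end{prop}
\begin{proof}
The product $(R^*)^{-1}(\Theta^*)^{-1}$ is another factorization of $\Phi A$, so
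$R\in G(\cO)$. Differentiating~\eqref{eq:fact}, we see that $\Om^A$ is given
by~\eqref{eq:gauge}. Hence it contains no negative powers of $z$. By its definition
it contains no positive powers either.

Conversely, suppose that $R$ transforms $\Om$ into a structure form $C$, and let
$A=R|_{q=0}$. Then $R^{-1}\Phi A$ solves~\eqref{eq:Phi} for $C$. So it is the
factor $\Theta$ in~\eqref{eq:fact}, and $C=\Om^A$. The last claim follows from the uniqueness of
the factorization.
\end{proof}

Thus $G$ acts on structure forms, and the orbits are the gauge equivalence classes.
The subgroup $G_+$ does not change $C$ at the origin. So it preserves primitive
vectors and acts on Frobenius structures with a fixed unit. This is the genus zero
Givental action of $A^{-1}$. Indeed, the tangent spaces to Givental's cone are
$\Theta^{-1}H_+$, and~\eqref{eq:fact} multiplies them by $A^{-1}$. Up to an isomorphism,
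the constant loops only change the choice of the primitive vector.

\section{Jordan types and nondegenerate structures}\label{sec:types}

Our aim here is to describe the subset that will turn out to be an orbit, and to show
that it is dense.

\subsection{The functions $\beta_\al$}\label{sub:beta}
Let $\la=(m_1,\dots,m_r)$ be a partition of $n$. We say that a connection form $\Om$
has \emph{type} $\la$ if there is a vector field $X$ with the following properties:
\begin{enumerate}
\item $V\T\cO$ is a cyclic module over the algebra $\cO[\Om^{(0)}_X]$;
\item the characteristic polynomial of $\Om^{(0)}_X$ is $\prod_\al(p-a_\al)^{m_\al}$,
where the functions $a_\al\in\cO$ have distinct values at the origin;
\item $Z\mapsto\Om^{(0)}_Z$ is an isomorphism from the module of vector fields onto
$\cO[\Om^{(0)}_X]$.
\end{enumerate}
We call such an $X$ a \emph{generator}. The type is gauge invariant. A Frobenius structure
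has type $\la$ exactly when its algebra of vector fields is isomorphic to
$\prod_\al\cO[p]/(p^{m_\al})$. In that case every vector field that generates the algebra
at the origin is a generator. Every structure form of type $\la$ has primitive vectors,
namely the cyclic vectors of $C_X(0)$.

Fix a generator $X$ and an index $\al$ with $m_\al\ge3$. Put
\[
N=\Om^{(0)}_X-a_\al,\qquad \cD=zX-\Om_X+a_\al .
\]
The kernel of $N$ is a free module of rank one. Let $s$ be its generator.
As $N$ is symmetric, its image is $s^\perp$. Choose $\tilde s$ with $N\tilde s=s$.
Since $m_\al\ge3$, both $s$ and $\tilde s$ lie in the image of $N$. Therefore
\begin{equation}\label{eq:iso}
\eta(s,s)=\eta(s,\tilde s)=0.
\end{equation}

The operator $\Om^{(1)}_X$ is skew-symmetric, so $\nabla=X-\Om^{(1)}_X$ is compatible with
$\eta$. By~\eqref{eq:iso} we have $\nabla s\in s^\perp$, so we can solve $Nv_1=\nabla s$.
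Then $\cD(s+zv_1)$ is divisible by $z^2$. For any series $v=s+O(z)$ with
$\cD v=O(z^2)$ we set
\begin{equation}\label{eq:beta}
\beta_\al=\eta\bigl(s,z^{-2}\cD v\bigr)\big|_{z=0}\in\cO .
\end{equation}
For a Frobenius structure this reads
\begin{equation}\label{eq:betaF}
\beta_\al=\eta\bigl(s,\nabla N^{-1}\nabla s\bigr),
\end{equation}
where $\nabla$ is the flat derivative along $X$.

\begin{lem}\label{lem:beta}
The function $\beta_\al$ does not depend on the choice of $v$. If $s$ is replaced by $fs$,
then $\beta_\al$ is multiplied by $f^2$. The condition $\beta_\al(0)\ne0$ is gauge invariant.
\end{lem}
\begin{proof}
The coefficient $v_2$ of $v$ contributes $-\eta(s,Nv_2)=0$. The coefficient $v_1$ is
unique up to a term $cs$, which contributes $\eta(s,\nabla(cs))=0$.

For $fs$ we can use the series $fv+zX(f)\tilde s$. By~\eqref{eq:iso} the result is
\[
f^2\beta_\al+fX(f)\bigl(\eta(s,v_1)+\eta(s,\nabla\tilde s)\bigr).
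\]
Here $\eta(s,v_1)=\eta(\tilde s,Nv_1)=\eta(\tilde s,\nabla s)$, so the bracket equals
$X\eta(s,\tilde s)=0$.

A gauge transformation $R$ replaces $\cD$ by $R^{-1}\cD R$ and $v$ by $R^{-1}v$.
The operator $R|_{z=0}$ is orthogonal, so~\eqref{eq:beta} does not change.
\end{proof}

We call $\Om$ \emph{nondegenerate} if there is a generator $X$ such that $\beta_\al(0)\ne0$
for all $\al$ with $m_\al\ge3$. We shall see that the choice of $X$ does not matter.
There is no condition on the blocks of size $1$ and $2$. A cubic potential has $\beta_\al=0$,
so it is degenerate if some $m_\al\ge3$.

\begin{rem}
Suppose that there is an Euler field $E$ and that it is a generator, as in~\cite{DH1,LP}.
Let $\mu$ be the skew-symmetric part of the Jacobian matrix of $E$ in flat coordinates.
For $X=E$ we have $\nabla N=N+[\mu,N]$, and we can normalize $s$ so that
$\nabla s=\mu s$. Differentiating $Nv_1=\mu s$ gives $\nabla v_1\equiv\mu v_1-v_1$ modulo $s$.
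Hence $\beta_\al=-\eta(\mu s+s,N^{-1}\mu s)$. In this case nondegeneracy is an algebraic
inequality on the operators $E\circ$ and $\mu$ at the origin.
\end{rem}

\subsection{The model forms}
Let $V_m$ be the space with a basis $e_0,\dots,e_{m-1}$ and the form
$\eta(e_i,e_j)=\delta_{i+j,m-1}$. We identify $V_m[[z]]$ with the ring
\[
\cR_m=\C[[p,z]]/(p^m-z^2),\qquad e_i=p^i.
\]
Let $E_{ij}$ be the matrix unit that sends $e_j$ to $e_i$. Multiplication by $p$ is the operator
\[
\La=J+z^2K,\qquad J=\sum_{i=0}^{m-2}E_{i+1,i},\qquad K=E_{0,m-1}.
\]
We have $\La^*=\La$ and $\La^m=z^2$.

Fix an isometry $V\simeq V_{m_1}\oplus\dots\oplus V_{m_r}$. On the germ with the coordinates
$u_\al^k$, $0\le k<m_\al$, we define the \emph{model form}
\begin{equation}\label{eq:model}
\Om_\la=\bigoplus_{\al=1}^r\ \sum_{k=0}^{m_\al-1}\La_\al^k\,du_\al^k .
\end{equation}
It is a connection form of type $\la$. The factorization~\eqref{eq:fact} for it
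is~\eqref{eq:intro}.

\begin{lem}\label{lem:model}
For the form $\Om_\la$ we have $\beta_\al(0)\ne0$ for every generator $X$ and every $\al$
with $m_\al\ge3$.
\end{lem}
\begin{proof}
Let $m=m_\al$. On the block $\al$ we have $\cD=zX-gp$, where $g$ is a polynomial in $p$
over $\cO$ with an invertible constant term $g_0$. Put $h=g^{-1}X(g^{-1})$ and
$v=g^{-1}p^{m-1}+zhp^{m-2}$. Then
\[
\cD v=z^2\bigl(X(h)p^{m-2}-1\bigr).
\]
Here $s=g_0^{-1}e_{m-1}$ and $m\ge3$, so $\beta_\al=-g_0^{-1}$.
\end{proof}

\subsection{Density}

\begin{prop}\label{prop:dense}
Let $F$ be a Frobenius structure of type $\la$. There is a family $F_\ve$, $\ve\in\C$,
of Frobenius structures of type $\la$ such that $F_0=F$ and $F_\ve$ is nondegenerate for
all but at most $r$ values of $\ve$. The Taylor coefficients of $F_\ve$ are polynomials in
$\ve$, and the Frobenius algebra at the origin does not depend on $\ve$.
\end{prop}
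\begin{proof}
We may assume that some $m_\al\ge3$. Choose flat coordinates such that $\pa/\pa t^1$ is a
generator. Let $c(x)$ be the multiplication by $\pa/\pa t^1$ at the point $t=(x,0,\dots,0)$.
For a constant skew-symmetric operator $Y$ put
\[
c_\ve(x)=g\,c(x)\,g^{-1},\qquad g=\exp(\ve x^2Y/2).
\]

Consider the following system for a matrix $B(q_0,\dots,q_{n-1})$:
\begin{equation}\label{eq:Hopf}
\pa_kB=(\pa_1B)^k,\qquad B(0,x,0,\dots,0)=\int_0^xc_\ve .
\end{equation}
Write $b=\pa_1B$. The derivative of $b^k$ along the $l$-th flow is
\[
\sum_{0\le i<k}\ \sum_{0\le j<l}b^{i+j}\,(\pa_1b)\,b^{k+l-2-i-j}.
\]
This is symmetric in $k$ and $l$. So the flows commute, and~\eqref{eq:Hopf} has a unique formal
solution. By uniqueness $B^t=B$. Hence $dB$ is a structure form. Its components at the origin are
$c(0)^k$, so $e$ is primitive. Let $F_\ve$ be the corresponding Frobenius structure.
The coefficients of $B$ are polynomials in $\ve$, and the linear part of $B$ does not depend on $\ve$.
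This gives the last sentence of the proposition.

Let us find the type of $F_\ve$. The power sums $\pi_j=\tr b^j$ satisfy
\[
\pa_0\pi_j=0,\qquad \pa_k\pi_j=\frac{jk}{j+k-1}\,\pa_1\pi_{j+k-1}\quad(j,k\ge1).
\]
These equations determine them from their values on the axis. Extend the eigenvalues
$a_\al(x)$ of $c(x)$ by the scalar flows $\pa_ka_\al=\pa_1(a_\al^k)$. The sums
$\sum_\al m_\al a_\al^j$ satisfy the same equations with the same initial values.
Hence $b$ has the characteristic polynomial $\prod(p-a_\al)^{m_\al}$. So $F_\ve$ has type
$\la$, and $\pa_1$ is a generator.

Next we show that $F_0=F$. For $\ve=0$ the flat coordinates $t=Be$ of a point of the axis
are $(x,0,\dots,0)$, and the Hessians of $F_0$ and $F$ agree there. For each of the two Hessians,
the derivative in $t^\mu$ is the unique polynomial of degree less than $n$ in the derivative
in $t^1$ that sends $e$ to $\pa/\pa t^\mu$. So both Hessians solve the same formal Cauchy problem,
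and they coincide.

It remains to compute $\beta_\al(0)$ for $X=\pa_1$. Only the restriction to the axis is needed.
The gauge transformation $g$ turns $c_\ve$ into $c-z\ve xY$, so $\nabla=\pa_x+\ve xY$.
Choose $y$ with $Ny=Ys$. Then $v_1$ changes by $\ve xy$, and $\beta_\al(0)$ changes by
\[
\ve\,\eta(s,y)|_{x=0}=\ve\,\eta(\tilde s,Ys)|_{x=0}.
\]
The vectors $s(0)$ and $\tilde s(0)$ are linearly independent. So for a generic $Y$ the coefficient of
$\ve$ is nonzero for every $\al$ with $m_\al\ge3$.
\end{proof}

\begin{rem}\label{rem:moduli}
The degenerate orbits can have functional moduli. Let
\[
F=\tfrac12(t^0)^2t^3+t^0t^1t^2+f(t^1),\qquad f'''(0)\ne0,
\]
on $V=V_4$. This structure has type $(4)$. Put $\Theta'=e^{-t^0/z}\Theta$ and
$L=\bigoplus_k z^{-k}\C[[z]]e_k$. The form $z^{-1}(C-dt^0)$ preserves $L$, and therefore so
does $\Theta'$. Solving~\eqref{eq:Phi} in $L/zL$, we find that the image of
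$\Theta'^{-1}H_+$ there is the line
\begin{equation}\label{eq:curve}
[\,1:-t^1:f':2f-t^1f'\,].
\end{equation}
This curve spans $L/zL$. By Nakayama's lemma, $L$ is generated over $\C[[z]]$ by the Taylor
coefficients of the elements of $\Theta'^{-1}H_+$. An element $A\in G$ preserves
$dt^0=\frac14\tr C$ and multiplies $\Theta'^{-1}H_+$ by $A^{-1}$. So the orbit determines the
curve~\eqref{eq:curve} up to the finite-dimensional group $PGL_4$. The curve itself determines $f$.
\end{rem}

\section{The normal form of a Jordan block}\label{sec:block}

In this section $V=V_m$ with $m\ge3$, and the germ $M$ has any dimension. We are given a
connection form $\Om$ and a vector field $X$. We assume that $V\T\cO$ is a cyclic module over
$\cO[\Om^{(0)}_X]$ and that $\Om^{(0)}_X$ has the characteristic polynomial $(p-a)^m$.
Then the function $\beta$ of Section~\ref{sub:beta} is defined.

\begin{thm}\label{thm:block}
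If $\beta(0)\ne0$, then $\Om$ is gauge equivalent to $\sum_{k=0}^{m-1}\La^k\,du^k$ for some
functions $u^0,\dots,u^{m-1}\in\fm$.
\end{thm}

The proof uses a grading. We give $z$ the weight $m$, the matrix $E_{ij}$ the weight
$2(i-j)$, and the elements of $\cO$ the weight $0$. Then $\La$ is homogeneous of weight $2$,
and the involution $*$ preserves weights. The weights are bounded below by $-2(m-1)$.
An element of weight $d$ contains only powers $z^k$ with $km\ge d-2(m-1)$. So a series
whose weights tend to infinity converges $z$-adically. Note that the operator $zX$
raises weights by $m$, which is more than the weight of $\La$.

\begin{lem}\label{lem:alg}
Let $B\in(\End V)[z]$.

$a)$ If $[\La,B]\in\C[z,\La]$, then $B\in\C[z,\La]$.

$b)$ We have $B=[\La,Y]$ with $Y\in(\End V)[z]$ if and only if $\tr(B\La^k)=0$ for
$0\le k<m$. The same holds for constant matrices with $J$ in place of $\La$.

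$c)$ Let $B=B^*$ be homogeneous of weight $d>2$. Then
\[
B=c\La^{d/2}+[\La,Y],
\]
where $Y=-Y^*\in(\End V)[z]$ has weight $d-2$, and $c\in\C$ is zero for odd $d$.
\end{lem}
\begin{proof}
The vector $e_0$ is cyclic for $\La$ at every value of $z$. So the centralizer of $\La$ has
the basis $\Id,\La,\dots,\La^{m-1}$, both over $\C[z]$ and at every value of $z$.

For $z\ne0$ the operator $\La$ is diagonalizable, so the kernel and the image of $\ad\La$
intersect trivially. This proves~$a)$.

The map $\ad\La$ has constant rank $m^2-m$, so its image is a direct summand of
$(\End V)[z]$. The image is contained in the orthogonal complement of the centralizer under
the trace form, which has the same rank. This proves~$b)$.

In the situation of~$c)$, the polynomial $\tr(B\La^k)$ is homogeneous of weight $d+2k$.
It is even in $z$, because $(B\La^k)^*=\La^kB$. So it vanishes unless $2m$ divides $d+2k$.
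For odd $d$ this never happens. For even $d$ it happens for exactly one $k$ with $0\le k<m$.
For this $k$ we have $\tr(\La^{d/2+k})=mz^{(d+2k)/m}$, and for the other $k$ this trace is zero.
Hence $B-c\La^{d/2}=[\La,Y]$ for some $c$ and $Y$. We replace $Y$ by its component of
weight $d-2$, and then by $(Y-Y^*)/2$.
\end{proof}

Let $\cR_\cO=\bigoplus_{k=0}^{m-1}\cO[[z]]\La^k$. This is a commutative algebra, and it contains
the homogeneous components of its elements. The main step is to normalize one component of $\Om$.

\begin{prop}\label{prop:X}
If $\beta(0)\ne0$, then after a gauge transformation we have $\Om_X\in\cR_\cO$ and
\begin{equation}\label{eq:lead}
\Om_X=a+f\La+(\text{terms of weight}>2),\qquad f\in\cO^\times.
\end{equation}
\end{prop}

Let us show how the theorem follows from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We assume that $\Om_X$ is as in Proposition~\ref{prop:X}. Since $X(0)\ne0$, there are coordinates
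in which $X=\pa_1$.

We claim that every component $\Om_j$ lies in $\cR_\cO$. Otherwise, let $d$ be the lowest weight
in which it does not. Write $\Om_j=P+B$, where $P\in\cR_\cO$ is the part of weight less
than $d$. Let $B_d\notin\cR_\cO$ be the lowest component of $B$. By~\eqref{eq:flat},
\[
[\Om_1,B]-z\pa_1B=z\pa_1P-z\pa_j\Om_1\in\cR_\cO .
\]
All weights in $z\pa_1B$ are at least $d+m>d+2$. So the component of weight $d+2$ on the left
is $f[\La,B_d]$. By Lemma~\ref{lem:alg}\,$a)$ we get $B_d\in\cR_\cO$, a contradiction.

Now the components of $\Om$ commute, and~\eqref{eq:flat} says that $\Om$ is closed.
Since $\Om^*=\Om$, we can write
\[
\Om=\sum_{k=0}^{m-1}\La^k\,d(u^k+z^2h_k),\qquad u^k\in\fm,\quad h_k\in\cO[[z^2]].
\]
The element $\exp(z\sum_kh_k\La^k)$ lies in $G(\cO)$ and removes the terms with $h_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:X}]
We apply four gauge transformations. By Lemma~\ref{lem:beta} they preserve the
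condition $\beta(0)\ne0$.

\emph{Step 1.} Let $N=\Om^{(0)}_X-a$, and let $v$ be a cyclic vector for $N$.
Since $\eta$ is nondegenerate, there is a unit $g\in\cO[p]/(p^m)$ such that
$\eta(v,h(N)v)$ is the coefficient of $p^{m-1}$ in $gh$ for all $h$.
Replace $v$ by $g^{-1/2}(N)v$. Then $\eta(N^iv,N^jv)=\delta_{i+j,m-1}$.
So the map $e_i\mapsto N^iv$ is orthogonal. After this gauge transformation,
$\Om^{(0)}_X=a+J$.

\emph{Step 2.} The operator $\Om^{(1)}_X$ is skew-symmetric and $J$ is symmetric.
Hence $\tr(\Om^{(1)}_XJ^k)=0$ for all $k$. By Lemma~\ref{lem:alg}\,$b)$ we have
$\Om^{(1)}_X=-[J,Y]$, and we may replace $Y$ by its symmetric part. Then $\exp(zY)$ lies in
$G(\cO)$ and makes $\Om^{(1)}_X=0$.

Let $b$ be the coefficient of $K=E_{0,m-1}$ in the new $\Om^{(2)}_X$. We can
take $v=s=e_{m-1}$ in~\eqref{eq:beta}, and this gives $\beta=-b$. So $b$ is invertible.
The monomials $z^2E_{ij}$ other than $z^2K$ have weight at least $4$. The monomials $z^kE_{ij}$ with
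$k\ge3$ have weight at least $m+2$. Therefore
\[
\Om_X=a+J+bz^2K+(\text{terms of weight}>2).
\]

\emph{Step 3.} Choose $f\in\cO^\times$ with $f^m=b$, and choose a square root of $f$.
The diagonal operator $De_i=f^{(m-1)/2-i}e_i$ is orthogonal and has weight $0$. We have
\[
D^{-1}(J+bz^2K)D=f\La .
\]
The term $zD^{-1}X(D)$ has weight $m>2$. So $D$ brings $\Om_X$ to the form~\eqref{eq:lead}.

\emph{Step 4.} Suppose that $d>2$ and that the components of $\Om_X$ of weight less than $d$
lie in $\cR_\cO$. By Lemma~\ref{lem:alg}\,$c)$, applied with coefficients in $\cO$,
the component of weight $d$ is $c\La^{d/2}+[\La,Y]$. Here $Y=-Y^*$ has weight $d-2>0$.
So $R=\exp(-Y/f)$ is a well-defined element of $G(\cO)$.

This gauge transformation changes $\Om_X$ by $-[\La,Y]$ and by terms of weight greater than $d$.
Indeed, the derivative term has weights at least $m+d-2$, and the iterated commutators have
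weights at least $2+2(d-2)$. The commutators of $Y$ with the higher terms of~\eqref{eq:lead}
also have weights greater than $d$. Thus the new component of weight $d$ lies in $\cR_\cO$.
The product of these transformations for $d=3,4,\dots$ converges in $G(\cO)$ and has the
required property.
\end{proof}

\section{The orbit of the model and KP tau-functions}\label{sec:KP}

In this section we compute the structure forms $\Om_\la^A$. Let $E(u)$ be the exponential
in~\eqref{eq:intro}, so that $EA=R\Theta$. Following~\cite{vdL,FLS}, we put
\[
\Psi=\sum_{d\ge0}\Psi_dz^{-d}=(R|_{z=0})\,\Theta .
\]
Then $\Theta_d=\Psi_0^t\Psi_d$. So the matrices $\Psi_0,\dots,\Psi_3$ determine the
potential by~\eqref{eq:F}.

\subsection{The KP times}
We have $H_+=\prod_\al\cR_{m_\al}$ and $H=H_+[z^{-1}]$. Thus $H$ is a product of fields of
Laurent series, one for each branch of the curves $p^{m_\al}=z^2$. A block of odd size $m$ gives
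one field $\C((w))$, with
\[
p=w^2,\qquad z=w^m,\qquad p^k/z=w^{2k-m}.
\]
A block of even size $m=2l$ gives two fields $\C((w_\pm))$, with
\[
p=w_\pm,\qquad z=\pm w_\pm^l,\qquad p^k/z=\pm w_\pm^{k-l}.
\]
Let $\nu$ be the total number of branches and let $w_1,\dots,w_\nu$ be their parameters.

The operator $E$ is a multiplication operator in $H$. We write $E=E_+E_-$, where $E_-$
contains the terms with $2k<m_\al$. On the $i$-th branch $E_-=\exp(\sum_{j>0}x^{(i)}_jw_i^{-j})$.
The nonzero times of a block are
\begin{equation}\label{eq:times}
x_{m-2k}=u^k\quad(m\text{ odd}),\qquad x^\pm_{l-k}=\pm u^k\quad(m=2l),
\end{equation}
where $2k<m$. The factor $E_+$ is a unit of $\prod_i\C[[w_i]]$. The coefficients of $E_+$ and
$E_+^{-1}$ lie in the ring
\[
S=\C\bigl[\,u_\al^k\ (2k>m_\al);\ e^{\pm u_\al^k}\ (2k=m_\al)\,\bigr].
\]

\subsection{The formula for $\Psi$}
We recall the facts that we need about the $\nu$-component bosonization (see~\cite{KvdL}
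and~\cite[Section~1]{FLS}). The completed semi-infinite wedge space of $H$ carries the wedging
operators $\psi_f$, $f\in H$. It also carries the contracting operators $\psi^*_\ell$, where
$\ell$ is a continuous functional on $H$. They satisfy
$\psi^*_\ell\psi_f+\psi_f\psi^*_\ell=\ell(f)$. For $k\in\Z^\nu$ there is a left vacuum $\bra k|$
attached to the subspace $\prod_iw_i^{k_i}\C[[w_i]]$. It is killed on the right by $\psi_f$ for $f$ in
this subspace, and by $\psi^*_\ell$ for $\ell$ vanishing on it.

The operator $\Gamma_+(x)$ of the KP flows satisfies
$\Gamma_+(x)\psi_f=\psi_{E_-f}\Gamma_+(x)$. The tau-functions of a vector $\xi$ are
\[
\tau_k^\xi(x)=\bra k|\Gamma_+(x)\xi,\qquad k\in\Z^\nu .
\]
If $\xi$ is decomposable, they solve the $\nu$-component KP hierarchy. Let $\bra c|$ be a covector
obtained from a left vacuum by finitely many wedging operators. By the boson-fermion
correspondence there are polynomials $P_k$, almost all of them zero, such that
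\begin{equation}\label{eq:bf}
\bra c|\Gamma_+(x)\xi=\sum_kP_k(\pa_x)\,\tau_k^\xi(x)\qquad\text{for all }\xi .
\end{equation}

To $A\in G$ we attach the subspace $W=AH_-$. It is complementary to $H_+$. So it is a point of the
Sato Grassmannian, and there is a decomposable vector $|W\ket$ killed by $\psi_f$ for all
$f\in W$. We have $z^{-1}W\subset W$. This is the condition that defines the reduced KP hierarchy in which
a branch has order $m$ for an odd block and $m/2$ for an even block. For a single
odd block it is the $m$-th Gelfand--Dickey hierarchy.

\begin{thm}\label{thm:tau}
Let $v,v'\in V$ and $d\ge0$, and let $\xi=\psi_{Az^dv}|W\ket$. Then
\begin{equation}\label{eq:tau}
\eta(v',\Psi_dv)=\frac{\sum_kQ_k(\pa_x)\,\tau_k^{\xi}(x)}{\sum_kP_k(\pa_x)\,\tau_k^{W}(x)},
\end{equation}
where the times are specialized by~\eqref{eq:times} after differentiation. The sums are finite, and
$P_k$, $Q_k$ are polynomials with coefficients in $S$. The $P_k$ depend only on $\la$,
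and the $Q_k$ depend only on $\la$ and $v'$.
\end{thm}
\begin{proof}
Choose $j$ such that $\fc=\prod_iw_i^j\C[[w_i]]$ is contained in $zH_+$.
Let $\bra\fc|$ be the left vacuum of $\fc$, and let $f_1,\dots,f_N$ be a basis of $H_+$ modulo $\fc$.
Put
\[
\bra L|=\bra\fc|\,\psi_{E_+^{-1}f_1}\cdots\psi_{E_+^{-1}f_N}.
\]
Since $E_+$ preserves $\fc$, we have $\bra L|\psi_h=0$ for all $h\in E_+^{-1}H_+$.

Let $\ell(f)$ be the coefficient of $z^0$ in $\eta(v',E_+f)$. This functional vanishes on $\fc$ and
takes constant values on the vectors $E_+^{-1}f_i$. Hence $\bra L|$ and $\bra L|\psi^*_\ell$ are finite
$S$-linear combinations of covectors of the kind that appears in~\eqref{eq:bf}.
So it suffices to prove that
\begin{equation}\label{eq:vev}
\eta(v',\Psi_dv)=
\frac{\bra L|\psi^*_\ell\,\Gamma_+(x)\,\psi_{Az^dv}|W\ket}{\bra L|\Gamma_+(x)|W\ket}.
\end{equation}
The denominator is nonzero at $u=0$, because $W$ is complementary to $H_+$.

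Decompose $\Theta z^dv=g_++g_-$, where the Taylor coefficients of $g_\pm$ lie in $H_\pm$.
From $EA=R\Theta$ we get
\[
E_-(Az^dv-A\Theta^{-1}g_-)=h,\qquad\text{where }h=E_+^{-1}Rg_+ .
\]
The Taylor coefficients of $A\Theta^{-1}g_-$ lie in $W$. Therefore
\[
\Gamma_+(x)\psi_{Az^dv}|W\ket=\psi_h\Gamma_+(x)|W\ket .
\]
Since $\bra L|\psi_h=0$, we have $\bra L|\psi^*_\ell\psi_h=\ell(h)\bra L|$.
Finally, the constant term of $Rg_+$ is $\Psi_dv$, so $\ell(h)=\eta(v',\Psi_dv)$.
\end{proof}

For $\la=(1,\dots,1)$ we have $E_+=1$, and~\eqref{eq:vev} is the formula for $\Psi$ used
in~\cite{vdL,FLS}. In general~\eqref{eq:tau} shows that the flat coordinates and the potential are
rational functions of the generators of $S$, for every $A$.

\subsection{An example}
Let $\la=(3)$, $A=\Id$ and $e=e_0$. Write $x=u^1$ and $y=u^2$. Here $H_+$ is the space of series
in $\C[[w]]$ without a linear term. The series $\sum_d\theta^{(d)}z^{-d}=\Theta(-z)^{-1}e$ is the unique
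element of $EH_+\cap(e+H_-)$. Hence it equals
\[
\frac{1+yw}{1+xy}\,\exp\Bigl(\frac{u^0}{w^3}+\frac xw\Bigr).
\]
The coefficients of $w^{-3}$, $w^{-1}$ and $w$ are the flat coordinates:
\[
t^0=u^0+\frac{x^3(4+xy)}{24(1+xy)},\qquad
t^1=\frac{x(2+xy)}{2(1+xy)},\qquad t^2=\frac y{1+xy}.
\]
Put $\sigma=\sqrt{1-2t^1t^2}=(1+xy)^{-1}$. Then the potential is
\[
F=\frac{(t^0)^2t^2+t^0(t^1)^2}{2}
-\frac{5+25\sigma+47\sigma^2+35\sigma^3}{140\,(1+\sigma)^5}\,(t^1)^5 .
\]
Its tangent algebra is $\C[p]/(p^3)$ at every point. For the type $(3)$ this algebraic function
plays the role that the sum of cubes plays in the semisimple case.

\section{The main theorem}\label{sec:main}

It remains to separate the Jordan blocks and to treat the blocks of size $1$ and $2$.
The separation is the classical formal splitting lemma (compare~\cite{W}).

\begin{prop}\label{prop:split}
A connection form of type $\la$ is gauge equivalent to a direct sum of connection forms on the spaces
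$V_{m_\al}$. On the summand with index $\al$, the operator $\Om^{(0)}_X$ has the single eigenvalue $a_\al$.
\end{prop}
\begin{proof}
We may assume that $r>1$. Then $X(0)\ne0$, and we can take $X=\pa_1$. The generalized
eigenspaces of $\Om^{(0)}_X$ are free $\cO$-modules, and they are orthogonal to each other.
Since units of $\cO$ have square roots, they are isometric to the modules $V_{m_\al}\T\cO$.
So we may assume that $\Om^{(0)}_X$ is block diagonal.

The operator $\ad\Om^{(0)}_X$ is invertible on off-diagonal matrices. Suppose that $\Om_X$ is block
diagonal modulo $z^k$. There is a unique off-diagonal $Y$ such that
$\Om^{(k)}_X+[\Om^{(0)}_X,Y]$ is block diagonal. By uniqueness $(z^kY)^*=-z^kY$.
The gauge transformation $\exp(z^kY)$ makes $\Om_X$ block diagonal modulo $z^{k+1}$.
In the limit $\Om_X$ becomes block diagonal.

By~\eqref{eq:flat}, the off-diagonal part $B$ of any other component now satisfies
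$z\pa_1B=[\Om_X,B]$. If $B\ne0$, its lowest coefficient in $z$ commutes with $\Om^{(0)}_X$,
which is impossible.
\end{proof}

\begin{prop}\label{prop:small}
Let $\Om$ be a connection form on $V_m$ with $m\le2$. Suppose that each operator $\Om^{(0)}_Z$ has a single
eigenvalue. Then $\Om$ is gauge equivalent to $\sum_{k<m}\La^kdu^k$ with $u^k\in\fm$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:orbit} we may assume that $\Om$ does not depend on $z$, and then it is closed.
This settles the case $m=1$.

For $m=2$ the symmetric operators are spanned by $\Id$, $J$ and $K$. So
$\Om=du^0+J\,db+K\,dc$ with $u^0,b,c\in\fm$. The assumption says that $Z(b)Z(c)=0$ for all $Z$.
Hence $b=0$ or $c=0$. The isometry that exchanges $e_0$ and $e_1$ exchanges $J$ and $K$,
so we may assume that $c=0$.

Apply the same argument to the form $(\La\,dy)^{\Id}$ on a line. It equals $J\,dy$ at the origin.
So $\La\,dy$ is gauge equivalent to $J\,d\varphi(y)$ for some series $\varphi(y)=y+O(y^2)$.
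Substituting $y=u^1=\varphi^{-1}(b)$, we see that $du^0+\La\,du^1$ is gauge equivalent to $\Om$.
\end{proof}

We can now collect the results.

\begin{thm}\label{thm:main}
Let $\la$ be any partition of $n$.

$a)$ The nondegenerate structure forms of type $\la$, taken up to changes of coordinates, form one orbit
of the twisted loop group $G$. They are the forms $\Om_\la^A$, $A\in G$. Nondegeneracy does not
depend on the choice of the generator.

$b)$ The nondegenerate Frobenius structures are open and dense among all Frobenius structures of type $\la$.
More precisely, they are defined by finitely many inequalities on the $5$-jet of the potential,
and every structure of type $\la$ belongs to a polynomial family whose generic member is nondegenerate.

$c)$ A Frobenius structure of type $\la$ is nondegenerate if and only if it is given by
formulas~\eqref{eq:intro} and~\eqref{eq:F} for some $A\in G$ and some primitive vector $e$.
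It is then expressed through KP tau-functions by~\eqref{eq:tau}.
The $u_\al^k$ are canonical coordinates: for $\pa_{\al,k}=\pa/\pa u_\al^k$ we have
\[
\pa_{\al,i}\circ\pa_{\gamma,j}=\delta_{\al\gamma}\,\pa_{\al,i+j},
\]
where $\pa_{\al,k}=0$ for $k\ge m_\al$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:beta} and~\ref{lem:model}, the forms $\Om_\la^A$ have type $\la$ and are nondegenerate
for every generator.

Conversely, let $C$ be a structure form of type $\la$ that is nondegenerate for some generator $X$.
Split it into blocks by Proposition~\ref{prop:split}. The series $v$ in~\eqref{eq:beta} can now be chosen
inside the block $\al$. So Theorem~\ref{thm:block} applies to the blocks with $m_\al\ge3$.
Proposition~\ref{prop:small} applies to the other blocks. Hence $C$ is gauge equivalent to the
form~\eqref{eq:model} for some $n$ functions $u_\al^k\in\fm$. The map $Z\mapsto C_Z(0)$ is injective on
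the $n$-dimensional space $T_0M$. So the differentials of these functions are independent at the origin,
and the functions are coordinates. By Proposition~\ref{prop:orbit} we have $C=\Om_\la^A$ for some $A\in G$.
This proves~$a)$.

Part~$b)$ follows from~\eqref{eq:betaF}, applied to a flat generator, and from
Proposition~\ref{prop:dense}.

The first two claims of~$c)$ follow from~$a)$, Lemma~\ref{lem:F} and Theorem~\ref{thm:tau}.
Setting $z=0$ in~\eqref{eq:gauge} gives
$C=\Psi_0^{-1}\bigl(\bigoplus_\al\sum_kJ_\al^k\,du_\al^k\bigr)\Psi_0$.
This is the formula for the multiplication.
\end{proof}

In particular, every nondegenerate Frobenius structure of type $\la$ is isomorphic to a
$G_+$-transform of the structure defined by $\Om_\la^{\Id}$ and some primitive vector $e$.
In the semisimple case the vector $e$ records the norms of the idempotents, and we recover the
transitivity theorem of Givental and van de Leur.

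\end{document}
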